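# The Capacity of Private Information Retrieval of Dependent Messages Under Arbitrary Collusion Patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** For independent messages, the capacity of private information retrieval (PIR) depends on the collusion pattern only through the value $S^*$ of a linear program. We ask how far this extends to dependent messages. If the messages are linear combinations of rank $r$, we show that the capacity is $(1+1/S^*+\cdots+(1/S^*)^{r-1})^{-1}$. This solves private linear computation under every collusion pattern. If the messages are vector-valued linear functions, $S^*$ still determines the best rate of linear schemes. For general dependence the statement is false, already with two messages. We also show that when any $T$ of $N$ databases may collude, $2\le T<N$, every capacity-achieving scheme needs a message size exponential in $r$.

## I. Introduction

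In private information retrieval [1], a user downloads one of $K$ messages from $N$ replicated databases and hides which one. For independent messages of equal size, Sun and Jafar found the capacity without collusion [2] and with any $T$ databases colluding [3]. Yao, Liu and Kang [4] treated an arbitrary family $\mathcal P$ of colluding sets and obtained
$$C_{\mathcal P}=\left(1+\frac1{S^*}+\cdots+\Big(\frac1{S^*}\Big)^{K-1}\right)^{-1},\tag{1}$$
where $S^*$ is the fractional covering number of $\mathcal P$.

When the user wants a function of the stored data, the candidate messages are dependent. This problem is called private computation [5], [6]. For linear combinations of $r$ independent datasets and non-colluding databases, Sun and Jafar [5] proved that the capacity equals that of PIR with $r$ messages. They listed colluding databases among the open generalizations. Nonlinear dependence without collusion was studied in [7], [8]. With collusion, one can ignore the dependence and achieve (1), or use Karpuk's scheme [9] of rate $1-T/N$. Neither meets the converse when $K>r$ and $T<N$. To our knowledge, the capacity was open even for $T$-collusion.

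A related question is the message size needed to achieve capacity. Without collusion, $N-1$ bits suffice if the answer lengths may vary [10]. For $T$-collusion, Zhang and Xu [11] found the optimal sub-packetization within a class of linear schemes with fixed download. Dornadula, Pant, Kurri and Krishnan [12] allowed variable download, proved a lower bound of $N-T$ symbols for uniformly decomposable schemes, and asked whether it is attained.

We prove that (1) holds for all linear combinations, with $K$ replaced by their rank. We then examine the stronger statement that $S^*$ determines the capacity for every joint distribution of the messages. We prove it for linear messages and linear schemes, and disprove it in general. Finally, we answer the question of [12] in the negative.

The tools are as follows.

1. Our scheme is built from wedge products. It was suggested by the signed sums of [5], and it uses a random change of basis as in [3]. Exterior algebra has also been used for storage codes [13].
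2. The weighting of the databases and the basic converse come from [4]. The non-colluding converse for dependent messages is in [7].
3. The counterexample conditions on one message at some positions and on the other message elsewhere, an idea suggested by the work on matroid products in [14]. It also reveals random positions in order to decouple the remaining ones, as in [15].

## II. System Model

Each of $N$ databases stores messages $W_1,\dots,W_K$ of length $L$. The tuples $(W_1(\ell),\dots,W_K(\ell))$, $\ell\in[1:L]$, are i.i.d. with a known distribution on a finite set. Logarithms are to base 2.

To retrieve $W_\theta$, the user sends queries $Q^{[\theta]}_{1:N}$, which take finitely many values and are independent of the messages. The answer $A_n^{[\theta]}$ is a fixed function of $Q_n^{[\theta]}$ and $W_{1:K}$. We require
$$H(W_\theta\mid A^{[\theta]}_{1:N},Q^{[\theta]}_{1:N})=0 .$$
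A collusion pattern $\mathcal P$ is a family of sets covering $[1:N]$. Privacy means that for every $\mathcal T\in\mathcal P$, the distribution of $Q^{[\theta]}_{\mathcal T}$ does not depend on $\theta$. We omit $\theta$ from quantities that do not depend on it. The pattern of all $T$-subsets is called $T$-collusion.

The download cost of a scheme is
$$D=\frac1L\sum_{n=1}^N H(A_n\mid Q_n),$$
and $D_{\mathcal P}$ is its infimum over all schemes and all $L$. If the messages have equal entropy, the capacity is $C_{\mathcal P}=H(W_1(1))/D_{\mathcal P}$. In [4] the cost is measured by $H(A_n)$. Theorems 1 and 3 also hold for that measure, since it is larger and our schemes bound it directly.

As in [4], $S^*=S^*(\mathcal P)\ge1$ is the common value of the dual programs
$$\text{(LP1)}\quad\max\Big\{\sum_n y_n:\ \mathbf y\ge0,\ \sum_{n\in\mathcal T}y_n\le1\ \ \forall\,\mathcal T\in\mathcal P\Big\},$$
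$$\text{(LP2)}\quad\min\Big\{\sum_{\mathcal T\in\mathcal P}x_{\mathcal T}:\ \mathbf x\ge0,\ \sum_{\mathcal T\ni n}x_{\mathcal T}\ge1\ \ \forall\, n\Big\}.$$
Both have rational optimal solutions. For $T$-collusion, $S^*=N/T$.

The messages are *linear of rank $r$* if $W_k(\ell)=V_kw_\ell$, where the $w_\ell$ are i.i.d. uniform on $\mathbb F_q^r$ and the rows of the matrices $V_1,\dots,V_K$ together span $\mathbb F_q^r$. They are *scalar* if each $V_k$ is a single nonzero row $v_k$. A scheme is *linear* if the answer to each query is an $\mathbb F_q$-linear function of $(w_1,\dots,w_L)$. We write $D^{\rm lin}_{\mathcal P}$ for the infimum of $D$ over linear schemes.

## III. Main Results

**Theorem 1.** *For any number of scalar linear messages of rank $r$, over any finite field and under any collusion pattern $\mathcal P$,*
$$C_{\mathcal P}=\left(1+\frac1{S^*}+\cdots+\Big(\frac1{S^*}\Big)^{r-1}\right)^{-1}.\tag{2}$$

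The next two theorems concern more general messages.

**Theorem 2.** *Fix any linear messages. Let $\mathcal P$ and $\mathcal P'$ be patterns, possibly on different numbers of databases, with $S^*(\mathcal P')\ge S^*(\mathcal P)$. Then $D^{\rm lin}_{\mathcal P'}\le D^{\rm lin}_{\mathcal P}$. In particular, $D^{\rm lin}_{\mathcal P}$ depends on $\mathcal P$ only through $S^*$.*

**Theorem 3.** *Let $T\ge2$ and $S\ge10^{12}$ be integers, and let $N=ST$. Let $\mathcal P$ be a partition of the databases into $S$ sets of size $T$, and let $\mathcal P'$ be $T$-collusion, so that $S^*(\mathcal P)=S^*(\mathcal P')=S$. There are two messages, each uniformly distributed on the same alphabet, for which $C_{\mathcal P'}<C_{\mathcal P}$.*

The last theorem concerns the message size.

**Theorem 4.** *Consider scalar linear messages of rank $r\ge2$ under $T$-collusion, $2\le T<N$, and put $N_0=N/\gcd(N,T)$. In every scheme that attains (2), linear or not, $q^L$ is a perfect $(NN_0^{r-2})$-th power. Hence each message has at least $NN_0^{r-2}$ bits.*

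**Remark 1.** The case $K=r$ of Theorem 1 is the main theorem of [4], and the case without collusion is the main theorem of [5]. If $K>r$ and $S^*\ge1$, then (2) is strictly larger than (1).

**Remark 2.** Theorem 2 carries known schemes over to new patterns. Suppose the user wants $P$ out of $K$ independent messages and $P$ divides $K$. For $N\ge2$ non-colluding databases, [16] gives a linear scheme of cost $P\log q\sum_{j=0}^{K/P-1}N^{-j}$. By Theorem 2 and the bound (6) below, the same expression with $N=S^*$ is the optimal cost for every pattern with integer $S^*\ge2$.

**Remark 3.** Under $T$-collusion our scheme has $L=NN_0^{r-1}\lceil\log_qN\rceil$, whatever $K$ is. So for fixed $N,T,q$ with $2\le T<N$, the least capacity-achieving message size is $\Theta(N_0^{\,r})$. For $K=r$, the number $NN_0^{r-2}$ is the sub-packetization found in [11] under linearity and fixed download. Theorem 4 assumes neither.

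## IV. Proofs

### A. Achievability

We first restate the weighting argument of [4].

**Lemma 1.** *For every $\mathcal P$ there are positive integers $a\ge b$ with $a/b=S^*$ such that any scheme for $a$ databases under $b$-collusion gives a scheme for $\mathcal P$ of no larger cost. Linearity is preserved.*

*Proof.* Write an optimal solution of (LP1) as $y_n=a_n/b$ with integers $a_n,b$, and let $a=\sum_na_n$. Database $n$ plays the part of $a_n$ virtual databases. A colluding set controls at most $b$ of them. ∎

If $a=b$, downloading all of $w_1,\dots,w_L$ achieves (2). So let $a>b$.

Choose an extension field $\mathbb F$ of $\mathbb F_q$ containing distinct elements $\alpha_1,\dots,\alpha_a$. Group the positions into blocks of length $[\mathbb F:\mathbb F_q]$. Since the entries of $v_k$ lie in $\mathbb F_q$, we may then regard $w_\ell$ as an element of $\mathbb F^r$, still with $W_k(\ell)=v_kw_\ell$. In this subsection, lengths are counted in symbols of $\mathbb F$.

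Let $\Lambda^j$ be the $j$-th exterior power of $\mathbb F^r$. It has dimension $\binom rj$. Let $v=v_\theta$, and let $\iota:\Lambda^j\to\Lambda^{j-1}$ be contraction with $v$:
$$\iota(u_1\wedge\cdots\wedge u_j)=\sum_{i=1}^j(-1)^{i-1}(vu_i)\,u_1\wedge\cdots\wedge\widehat{u_i}\wedge\cdots\wedge u_j,$$
with $\iota=0$ on $\Lambda^0=\mathbb F$. The definition gives
$$\iota(w\wedge z)+w\wedge\iota z=(vw)\,z,\qquad w\in\mathbb F^r,\ z\in\Lambda^j.\tag{3}$$
On tuples, $\iota$ and $w\wedge{}$ act entry by entry.

Put $\delta=\gcd(a,b)$ and define the integers
$$\nu_j=\frac{b^{r-j}(a-b)^j}{\delta^{r-1}}\quad(0\le j\le r),\qquad \mu_j=\frac{\nu_j}{b}\quad(0\le j<r).$$
Thus $\nu_j=b\mu_j$ and $\nu_{j+1}=(a-b)\mu_j$. Let
$$\mathcal Z=\bigoplus_{j=0}^r(\Lambda^j)^{\nu_j},\qquad L=\dim\mathcal Z=\frac{a^r}{\delta^{r-1}}.$$

For $z=(z_0,\dots,z_r)\in\mathcal Z$ and $j<r$, the concatenation $(z_j,\iota z_{j+1})$ consists of $a\mu_j$ elements of $\Lambda^j$. Cut it into $a$ blocks of length $\mu_j$, and use them as the coefficients of $1,t,\dots,t^{a-1}$ in a polynomial $F_j(z;t)$. The lowest $b$ coefficients form $z_j$, and the others form $\iota z_{j+1}$.

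*Queries and answers.* The user draws a uniformly random ordered basis $z^1,\dots,z^L$ of $\mathcal Z$. Database $s\in[1:a]$ receives $F_j(z^\ell;\alpha_s)$ for all $j<r$ and $\ell\le L$. It returns
$$\sum_{\ell=1}^Lw_\ell\wedge F_j(z^\ell;\alpha_s)\in(\Lambda^{j+1})^{\mu_j},\qquad j=0,\dots,r-1.\tag{4}$$

*Decoding.* For each $j$, the answers (4) are $a$ evaluations of one polynomial of degree less than $a$. Interpolation gives
$$B_j=\sum_\ell w_\ell\wedge z_j^\ell\quad(0\le j<r),\qquad B'_j=\sum_\ell w_\ell\wedge\iota z_j^\ell\quad(0<j\le r).$$
The two remaining sums, $B_r$ and $B_0'$, are zero. By (3),
$$\iota B_j+B_j'=\sum_\ell W_\theta(\ell)\,z_j^\ell,\qquad 0\le j\le r.$$
The user therefore knows $\sum_\ell W_\theta(\ell)z^\ell$. Its coordinates in the chosen basis are the symbols of $W_\theta$.

*Privacy.* Let $\mathcal T$ be a set of $b$ databases. Since $\nu_j=b\mu_j$, the linear map
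$$z\longmapsto\Big(\big(F_0(z;\alpha_s)\big)_{s\in\mathcal T},\ \dots,\ \big(F_{r-1}(z;\alpha_s)\big)_{s\in\mathcal T},\ z_r\Big)$$
sends $\mathcal Z$ to itself. It is injective. Indeed, if the image of $z$ is zero, then $z_r=0$. Whenever $z_{j+1}=0$, the polynomial $F_j(z;t)$ has degree less than $b$ and has $b$ roots, so $z_j=0$.

Hence the images of $z^1,\dots,z^L$ form a uniformly random ordered basis of $\mathcal Z$, whatever $v$ is. The queries to $\mathcal T$ are these images with the last component deleted. Their distribution does not depend on $\theta$.

*Cost.* The number of downloaded symbols is
$$a\sum_{j=0}^{r-1}\binom r{j+1}\mu_j=\frac a{a-b}\sum_{j=1}^r\binom rj\nu_j=\frac a{a-b}(L-\nu_0)=L\,\frac{1-(b/a)^r}{1-b/a}.$$
By Lemma 1, the rate (2) is achievable.

### B. Converse

From now on, all entropies are implicitly conditioned on the queries. For the answers of a set of databases, conditioning on all queries is the same as conditioning on the queries of that set.

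We use two standard consequences of submodularity (see [17]), which also hold conditionally.

- *Fractional Shearer inequality:* $H(A_{1:N})\le\sum_{\mathcal T}x_{\mathcal T}H(A_{\mathcal T})$ for every feasible $\mathbf x$ of (LP2).
- *Han's concavity:* the average $\bar H_t$ of $H(A_{\mathcal T})$ over all $t$-subsets $\mathcal T$ is concave in $t$, and $\bar H_0=0$.

Fix an optimal $\mathbf x$. For a function $U$ of the messages, put
$$f(U)=\sum_{\mathcal T\in\mathcal P}x_{\mathcal T}H(A_{\mathcal T}\mid U).$$
By privacy, $f(U)$ does not depend on $\theta$.

**Lemma 2.** *For arbitrary messages and all $U$ and $\theta$,*
$$f(U)\ge H(A^{[\theta]}_{1:N}\mid U)=H(W_\theta\mid U)+H(A^{[\theta]}_{1:N}\mid U,W_\theta)\ge H(W_\theta\mid U)+\frac{f(U,W_\theta)}{S^*}.\tag{5}$$

*Proof.* The first step is the fractional Shearer inequality, and the second is decodability. For the third, average $H(A^{[\theta]}_{1:N}\mid U,W_\theta)\ge H(A_{\mathcal T}\mid U,W_\theta)$ with weights $x_{\mathcal T}/S^*$. ∎

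Start from $LD\ge H(A^{[1]}_{1:N})$ and apply (5) repeatedly. For any ordering of the messages, this gives
$$LD\ge\sum_{k=1}^K\Big(\frac1{S^*}\Big)^{k-1}H(W_k\mid W_{1:k-1}).\tag{6}$$

### C. Capacity

For scalar linear messages, put $r$ linearly independent ones first. Then (6) matches the cost found in Section IV-A, which proves Theorem 1.

### D. Main ideas for Theorems 2–4

Theorem 2 is proved in Appendix A. Each new database plays the part of every old colluding set, each on a different linear combination of data blocks. A new colluding set sees only linearly independent combinations, so it cannot relate these parts to one another.

Theorem 3 is proved in Appendix B. At each position, the two messages are the ends of a random edge of a locally sparse graph. Near the bound (6), individual answers must confine a constant fraction of the symbols to short lists. The same bound forces different databases to do so at almost disjoint positions. Together they then reveal too much about the undesired message.

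Theorem 4 is proved in Appendix C, from the equality conditions in (5).

## V. Some Examples

### A. Rank two and $\mathcal P=\{\{1,2,3\},\{1,4\},\{2,4\},\{3,4\},\{5\}\}$

This pattern is from [4]. It has $\mathbf y^*=\frac13(1,1,1,2,3)$, so $a=8$ and $b=3$. We get $(\nu_0,\nu_1,\nu_2)=(9,15,25)$, $(\mu_0,\mu_1)=(3,5)$ and $L=64$. Each virtual database returns $2\cdot3+5=11$ symbols, and the five real databases return $11,11,11,22,33$ symbols. The rate is $8/11$ for any number of linear combinations. For the three messages $W_1$, $W_2$, $W_1+W_2$, formula (1) gives only $64/97$.

To see (3) in coordinates, write $w_\ell=(s_\ell,t_\ell)$ and $v=(\lambda_1,\lambda_2)$. Let $(\beta_\ell,\gamma_\ell)$ be one entry of $z_1^\ell$. Interpolation gives
$$B=\sum_\ell(s_\ell\gamma_\ell-t_\ell\beta_\ell),\qquad (B_s,B_t)=\sum_\ell(\lambda_1\beta_\ell+\lambda_2\gamma_\ell)(s_\ell,t_\ell).$$
Then $B_s-\lambda_2B=\sum_\ell W_\theta(\ell)\beta_\ell$ and $B_t+\lambda_1B=\sum_\ell W_\theta(\ell)\gamma_\ell$.

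### B. Vector-valued messages

The bound (6) need not be tight for vector-valued linear messages. Let $U_1,\dots,U_4$ be independent strings of $L$ uniform bits. Take the messages $(U_1,U_2)$, $(U_1,U_3)$, $(U_2,U_3)$ and $U_4$. With $\rho=1/S^*<1$, the best ordering in (6) gives $D\ge2+\rho+\rho^2$.

However, submodularity and (5) give
$$f(U_1,U_2)+f(U_1,U_3)\ge f(U_1)+f(U_1,U_2,U_3)\ge(2+\rho)L+L.$$
Also $LD\ge2L+\rho f(U_1,U_j)$ for $j=2,3$. Hence $D\ge2+\rho(3+\rho)/2$, which is strictly larger.

## VI. Conclusions

We have determined the capacity of private linear computation under every collusion pattern, and the order of the least capacity-achieving message size under $T$-collusion. The number $S^*$ governs all linear schemes for linear messages, but it does not determine the capacity for general messages. We have not determined the capacity for vector-valued linear messages, a problem that contains multi-message PIR. We have also not shown that the separation in Theorem 3 occurs for small $S$; the constant $10^{12}$ was not optimized.

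## Appendix A. Proof of Theorem 2

Take a linear scheme for $\mathcal P$ with length $L$ and cost $D$.

*Removing the randomness.* Keep the answer functions. For each $\theta$, treat as variables the probabilities of the query tuples that occur. Privacy imposes linear equations with integer coefficients. The quantity $LD/\log q$ is an expected sum of ranks, so it is also linear with integer coefficients. We may therefore make all probabilities rational without increasing $D$.

Let $B$ be a common denominator. For each $\theta$, list $B$ query tuples with exactly these frequencies, and apply them to $B$ consecutive blocks of length $L$. With $L_0=BL$, this gives deterministic linear answer maps $\phi_n^\theta$ on matrices $\mathbf w\in\mathbb F_q^{r\times L_0}$. Together they determine $V_\theta\mathbf w$, and
$$\sum_n\operatorname{rank}\phi_n^\theta\le L_0D/\log q.$$

Write an optimal solution of (LP2) for $\mathcal P$ with common denominator $g$. Repeat each $\mathcal T$ exactly $gx_{\mathcal T}$ times and delete surplus occurrences of databases. We obtain sets $\mathcal T_1,\dots,\mathcal T_p$ with $p/g=S^*(\mathcal P)$. Each is contained in a colluding set, and every database lies in exactly $g$ of them.

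By privacy, the list of $B$ queries to $\mathcal T_i$ depends on $\theta$ only through its order. So there are a linear map $\psi_i$, not depending on $\theta$, and permutation matrices $\Pi_i^\theta$ such that $\psi_i(\mathbf w\Pi_i^\theta)$ equals $(\phi_n^\theta(\mathbf w))_{n\in\mathcal T_i}$, up to the order of its symbols.

*The new scheme.* Apply Lemma 1 to $\mathcal P'$. It suffices to serve $a$ databases under $b$-collusion, where $a/b\ge p/g$. Pass to an extension field $\mathbb F$ with at least $ap$ elements. This preserves ranks and linear decoding.

Put $t=ag$. Choose Vandermonde vectors $u_{s,i}\in\mathbb F^t$ for $s\le a$ and $i\le p$, so that any $t$ of them are independent. The data is now $\mathbf w\in\mathbb F^{r\times tL_0}$. The user draws $R$ uniformly from $GL_{tL_0}(\mathbb F)$ and sends Database $s$ the matrices
$$R_{s,i}=R\,(u_{s,i}\otimes\Pi_i^\theta),\qquad i=1,\dots,p.$$
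The database returns $\psi_i(\mathbf wR_{s,i})$ for every $i$.

*Privacy.* Any $b$ databases involve $bp\le t$ vectors $u_{s,i}$, which are independent. The corresponding matrices $u_{s,i}\otimes\Pi_i^\theta$, placed side by side, have full column rank. Multiplication by $R$ makes the result uniform among all matrices of that size with full column rank, for every $\theta$.

*Decoding.* Fix an old database $n$. The user learns $\phi_n^\theta(\mathbf wR(u\otimes I))$ for the $ag=t$ vectors $u=u_{s,i}$ with $n\in\mathcal T_i$. These vectors form a basis, so by linearity the user learns this value for all $u\in\mathbb F^t$. Taking the unit vectors and applying the old decoder gives $V_\theta\mathbf wR$, and hence $V_\theta\mathbf w$.

*Cost.* The answers have total rank at most $ag\sum_n\operatorname{rank}\phi_n^\theta$, and there are $agL_0$ positions. So the cost is at most $D$. ∎

## Appendix B. Proof of Theorem 3

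### A. The messages and three lemmas

Let $h=4N$, $d=2^h$ and $\epsilon_0=e^{-24}$.

We use a standard property of random regular graphs [18, Theorem 4.16]. For fixed $d$ there is $\gamma\in(0,1)$ such that, with probability tending to one, every set of $s\le\gamma m$ vertices in a random simple $d$-regular graph on $m$ vertices has at least $(d-4)s$ outgoing edges. Such a set spans at most $2s$ edges.

Put $\kappa=(d+1)/\gamma$. Fix such a graph with $c=\log m$ so large that
$$N(3h+\log\kappa)\le\epsilon_0c/4.\tag{7}$$
Write $W_1=X$ and $W_2=Y$, and let each $(X_i,Y_i)$ be a uniformly random ordered pair of adjacent vertices. Then
$$H(X_i)=H(Y_i)=c,\qquad H(X_i\mid Y_i)=H(Y_i\mid X_i)=h.$$

**Lemma 3.** *Let $\mathcal H$ be a set of at most $m/\kappa$ vertices. Each vertex $u$ can be given a list $\Gamma_{\mathcal H}(u)$ of at most four neighbors so that, whenever $x$ is adjacent to $y\in\mathcal H$, either $x\in\Gamma_{\mathcal H}(y)$ or $y\in\Gamma_{\mathcal H}(x)$.*

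*Proof.* The set $\mathcal H$ together with its neighbors has at most $\gamma m$ vertices. Each of its nonempty subsets therefore contains a vertex with at most four neighbors in that subset. Remove such vertices one at a time, and give each the list of its remaining neighbors. All other vertices get empty lists. ∎

We fix one such system of lists for every $\mathcal H$.

We also use the list form of Fano's inequality. Suppose $\xi$ is uniform on $d$ values given $C$, and $\Gamma$ is a list of at most $k<d$ values determined by $(U,C)$. Conditioning on whether $\xi\in\Gamma$ gives
$$I(U;\xi\mid C)\ge\Pr[\xi\in\Gamma]\log(d/k)-1.\tag{8}$$

**Lemma 4.** *For every finite random variable $U$,*
$$I(U;X_i,Y_i)\le\frac c{h-2}\big(I(U;X_i\mid Y_i)+I(U;Y_i\mid X_i)+2\big)+h+\log\kappa.$$

*Proof.* Let $p(y)=\Pr[Y_i=y\mid U]$ and $\mathcal H=\{y:p(y)>\kappa/m\}$. Then $|\mathcal H|\le m/\kappa$, and
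$$I(U;Y_i)=\mathbb E\log(m\,p(Y_i))\le c\Pr[Y_i\in\mathcal H]+\log\kappa.$$
By Lemma 3 and (8),
$$(h-2)\Pr[Y_i\in\mathcal H]\le I(U;X_i\mid Y_i)+I(U;Y_i\mid X_i)+2.$$
Finally, $I(U;X_i,Y_i)\le I(U;Y_i)+h$. ∎

**Lemma 5.** *Let $\xi_1,\dots,\xi_L$ be independent, each uniform on $d$ values, and let $A,A'$ be functions of them. Let $\Gamma_i(A)$ and $\Gamma'_i(A')$ be lists of size at most four. Then*
$$\sum_i\Pr[\xi_i\in\Gamma_i(A)\cap\Gamma_i'(A')]\le\frac{10L}{\sqrt d}+\sqrt d\,I(A;A').$$

*Proof.* Put $F(a,a')=\sum_i\Pr[\xi_i\in\Gamma_i(a)\mid A'=a']$.

The probability that $\xi_i$ lies in $\Gamma_i'(A')$ and has posterior probability below $1/\sqrt d$ given $A'$ is at most $4/\sqrt d$. Every other index with $\xi_i$ in both lists contributes at least $1/\sqrt d$ to $F(A,A')$. So the sum in the lemma is at most $4L/\sqrt d+\sqrt d\,\mathbb EF(A,A')$.

For fixed $a$, Jensen's inequality gives
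$$\mathbb E\,2^{F(a,A')}\le\mathbb E\,2^{\sum_i\mathbf 1\{\xi_i\in\Gamma_i(a)\}}\le(1+4/d)^L\le2^{6L/d}.$$
Apply the variational inequality $\mathbb E_PF\le D(P\|P')+\log\mathbb E_{P'}2^F$, with $P$ the law of $(A,A')$ and $P'$ the product of its marginals. This gives $\mathbb EF(A,A')\le I(A;A')+6L/d$. ∎

### B. The partition pattern

By (6), both patterns have cost at least $c+h/S$. For $\mathcal P$, this cost is attained by the scheme of [2] with common positions for the two messages, as in [5], [8].

Use one database from each of the $S$ groups, and identify the vertices with $\mathbb Z_m$. Take $L=S^2$, and label the positions by pairs $(s,s')$ through a private uniformly random bijection. Database $s$ returns both messages at $(s,s)$. For each $s'\ne s$, it also returns the desired message at $(s,s')$ plus the other message at $(s',s')$. The user subtracts the known terms and decodes.

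Each sum is requested by naming first its $X$-position and then its $Y$-position. So for either demand, a database sees a uniformly random sequence of $2S-1$ distinct positions. The cost is at most $S(c+h+(S-1)c)/S^2$. Thus $D_{\mathcal P}=c+h/S$.

### C. The $T$-collusion pattern

Suppose that a sequence of schemes for $\mathcal P'$ has $D\to c+h/S$. Write $o(L)$ for a quantity whose ratio to $L$ tends to zero along this sequence. We derive a contradiction for schemes far enough along it.

**Step 1: consequences of near-optimality.** Since $LD\ge cL+H(A^{[\theta]}_{1:N}\mid W_\theta)$,
$$H(A^{[1]}_{1:N}\mid X)\le hL/S+o(L),\qquad H(A^{[2]}_{1:N}\mid Y)\le hL/S+o(L).\tag{9}$$
Let $\bar H_t$ be the average of $H(A^{[1]}_{\mathcal T}\mid Y)$ over $t$-subsets. Decodability gives $\bar H_N=hL$. Privacy and (9) give $\bar H_T\le ThL/N+o(L)$.

Since $T<N$, concavity now gives $\bar H_1\le hL/N+o(L)$ and $\bar H_2\ge2hL/N$. The average of $I(A_n;A_{n'}\mid Y)$ over pairs is $2\bar H_1-\bar H_2$. The same argument applies with $X$ and $Y$ exchanged. Hence
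$$\sum_n\big(H(A_n\mid X)+H(A_n\mid Y)\big)\le2hL+o(L),\qquad I(A_n;A_{n'}\mid Y)=o(L)\quad(n\ne n').\tag{10}$$

**Step 2: erasing random positions.** Let $E\subseteq[1:L]$ contain each position independently with probability $\epsilon$, independently of everything else. Define
$$G(\epsilon)=\frac1{cL}\sum_n\mathbb E_E\,I(A_n;Y_E\mid Y_{E^c}).$$
We claim that
$$G(\epsilon_0)\le6\epsilon_0.\tag{11}$$

Independently for each $i$, let $Z_i$ be $X_i$, $Y_i$ or $(X_i,Y_i)$, with probabilities $\frac{1-u}2$, $\frac{1-u}2$ and $u$. These choices are independent of everything else, and we condition on them. Write $Z_{\sim i}=(Z_j)_{j\ne i}$ and put $\Phi(u)=\sum_nH(A_n\mid Z_{1:L})$. Then $\Phi(1)=0$.

For any set $J$ of positions, independence across positions gives
$$\begin{aligned}H(A_n\mid X_J,Y_{J^c})&=I(A_n;Y_J\mid X_J,Y_{J^c})+H(A_n\mid X_J,Y)\\&\le I(A_n;Y_J\mid X,Y_{J^c})+H(A_n\mid Y)\\&\le H(A_n\mid X)+H(A_n\mid Y).\end{aligned}$$
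So $\Phi(0)\le2hL+o(L)$ by (10). Differentiating one position at a time,
$$-2\Phi'(u)=\sum_{n,i}\big(I(A_n;X_i\mid Y_i,Z_{\sim i})+I(A_n;Y_i\mid X_i,Z_{\sim i})\big).$$
By the mean value theorem, this sum is at most $4hL+o(L)$ for some $u$. Fix that $u$.

Apply Lemma 4 with $U$ consisting of $A_n$, $Z_{\sim i}$ and the queries, and sum over $n$ and $i$. Since $(4h+2N)/(h-2)<5$, we obtain
$$\sum_{n,i}I(A_n;Z_i\mid Z_{\sim i})\le5cL+N(h+\log\kappa)L.\tag{12}$$

Next, both $H(Z_{E^c}\mid Y_{E^c})$ and $H(A_n\mid Z_{1:L})$ are at most $hL$. Therefore
$$\begin{aligned}I(A_n;Y_E\mid Y_{E^c})\le H(A_n\mid Y_{E^c})&\le I(A_n;Z_E\mid Z_{E^c})+2hL\\&\le\sum_{i\in E}I(A_n;Z_i\mid Z_{\sim i})+2hL.\end{aligned}$$
The last step uses the chain rule and the independence of the $Z_i$. Averaging over $E$ and using (12) gives $G(\epsilon)\le5\epsilon+N(3h+\log\kappa)/c$. With (7), this proves (11).

Now define
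$$\Delta_n(E)=\sum_{i\in E}H(Y_i\mid A_n,Y_{E^c})-H(Y_E\mid A_n,Y_{E^c}).$$
Removing $i$ from $E$ decreases $I(A_n;Y_E\mid Y_{E^c})$ by $I(A_n;Y_i\mid Y_{E^c})$. Hence
$$\epsilon G'(\epsilon)=\frac1{cL}\sum_n\mathbb E_E\sum_{i\in E}I(A_n;Y_i\mid Y_{E^c}),\qquad G(\epsilon)-\epsilon G'(\epsilon)=\frac1{cL}\sum_n\mathbb E_E\Delta_n(E).$$
Suppose $G-\epsilon G'>\epsilon/4$ throughout $[\epsilon_0,1]$. Then $(G/\epsilon)'<-1/(4\epsilon)$ there, so $G(\epsilon_0)/\epsilon_0>\frac14\ln(1/\epsilon_0)=6$. This contradicts (11). We may therefore fix $\epsilon\in[\epsilon_0,1]$ with
$$\sum_n\mathbb E_E\Delta_n(E)\le\epsilon cL/4.\tag{13}$$

**Step 3: many positions are marked.** For $i\in E$, let
$$p_{n,i}(y)=\Pr[Y_i=y\mid Q_n,A_n,E,Y_{E^c}],\qquad\mathcal H_{n,i}=\{y:p_{n,i}(y)>\kappa/m\}.$$
Call $i\in E$ *marked* if $Y_i\in\mathcal H_{n,i}$ for some $n$. Let $\mathcal M$ be the set of marked positions. We show that for $\theta=1$,
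$$\mathbb E|\mathcal M|\ge\epsilon_0L/2.\tag{14}$$

Fix $E$. Put $V=(Y_{E^c},\mathcal M,Y_{\mathcal M})$ and $\tau=\mathbb E|E\setminus\mathcal M|$. Counting the unrevealed symbols, and using $H(\mathcal M,Y_{\mathcal M})\le L+c\,\mathbb E|\mathcal M|$, we get
$$\tau c-L\le H(Y_E\mid V)\le\tau c.\tag{15}$$

The function $(M,y_M)\mapsto2^{-|E|}\prod_{i\in M}p_{n,i}(y_i)$, where $M\subseteq E$, is a probability distribution. Entropy is at most cross entropy, so
$$H(\mathcal M,Y_{\mathcal M}\mid A_n,Y_{E^c})\le L+\mathbb E\sum_{i\in\mathcal M}\log\frac1{p_{n,i}(Y_i)}.$$
By the definition of $\Delta_n$,
$$H(Y_E\mid A_n,Y_{E^c})=\mathbb E\sum_{i\in E}\log\frac1{p_{n,i}(Y_i)}-\Delta_n(E).$$
The second entropy minus the first is a lower bound on $H(Y_E\mid A_n,V)$. Unmarked positions have $p_{n,i}(Y_i)\le\kappa/m$, so
$$H(Y_E\mid A_n,V)\ge\tau(c-\log\kappa)-\Delta_n(E)-L.$$
With the upper bound in (15), this gives
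$$H(A_n\mid V)\le I(A_n;Y_E\mid V)+H(A_n\mid Y)\le\Delta_n(E)+(1+\log\kappa+h)L.$$

The answers determine $X$, so $H(Y_E\mid V)\le\sum_nH(A_n\mid V)+hL$. The lower bound in (15) now yields
$$\tau c\le\sum_n\Delta_n(E)+N(3h+\log\kappa)L.$$
Average over $E$ and use (13) and (7). We get $\mathbb E|E\setminus\mathcal M|\le\epsilon L/2$. Since $\mathbb E|E|=\epsilon L$, this proves (14).

**Step 4: few positions are marked.** Let $\Gamma_{n,i}$ be the lists that Lemma 3 assigns to $\mathcal H_{n,i}$, and put
$$\mathcal M_n^X=\{i\in E:X_i\in\Gamma_{n,i}(Y_i)\},\qquad\mathcal M_n^Y=\{i\in E:Y_i\in\Gamma_{n,i}(X_i)\}.$$
By Lemma 3, $\mathcal M\subseteq\bigcup_n(\mathcal M_n^X\cup\mathcal M_n^Y)$.

First let $\theta=1$. Given $(E,X,Y_{E^c})$, the $Y_i$ with $i\in E$ are independent and each is uniform on $d$ values. Thus
$$\sum_{i\in E}I(A^{[1]}_{1:N};Y_i\mid X,Y_{E^c})\le H(A^{[1]}_{1:N}\mid X).$$
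Apply (8) to the lists $\bigcup_n\Gamma_{n,i}(X_i)$, which have size at most $4N$. By (9) and $h=4ST$,
$$\mathbb E\Big|\bigcup_n\mathcal M_n^Y\Big|\le\frac{hL/S+L+o(L)}{h-\log(4N)}\le\frac{2L}S\qquad(\theta=1).\tag{16}$$
For $\theta=2$, condition on $(E,Y)$ and use the second half of (9). The same argument gives
$$\mathbb E\Big|\bigcup_n\mathcal M_n^X\Big|\le\frac{2L}S\qquad(\theta=2).\tag{17}$$

Apply Lemma 5 conditionally on $E$, $Y$ and the queries, with $\xi_i=X_i$. Because $T\ge2$, the pairwise bound in (10) holds for both demands. So for $n\ne n'$,
$$\mathbb E|\mathcal M_n^X\cap\mathcal M_{n'}^X|\le10L/\sqrt d+o(L).$$
Since $\sqrt d=2^{2N}$, Bonferroni's inequality and (17) give
$$\sum_n\mathbb E|\mathcal M_n^X|\le\frac{2L}S+\binom N2\frac{10L}{\sqrt d}+o(L)\le\frac{3L}S.\tag{18}$$

The set $\mathcal M_n^X$ is a fixed function of $(Q_n,E,X,Y)$. By privacy, (18) therefore also holds for $\theta=1$. Together with (16), it gives $\mathbb E|\mathcal M|\le5L/S$. This contradicts (14), because $S\ge10^{12}>10e^{24}$.

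Hence $D_{\mathcal P'}>c+h/S=D_{\mathcal P}$. ∎

## Appendix C. Proof of Theorem 4

Keep only $r$ independent messages, say $W_1,\dots,W_r$. They determine all the others, and each is uniform on $M=q^L$ values. Take $\mathbf x$ uniform on the $T$-subsets.

Since the scheme attains (2), every use of (5) in the proof of (6) is an equality, for every ordering of these $r$ messages. This has two consequences. Conditions of this kind appear for decomposable schemes in [10], [12].

**(a)** If $\emptyset\ne J\subset[1:r]$ and $\theta\in[1:r]\setminus J$, the answers $A_n^{[\theta]}$ are mutually independent given $W_J$ and the queries. Indeed, equality in the first step of (5) says $\bar H_T/T=\bar H_N/N$ for the entropies conditioned on $W_J$. By concavity and $T<N$, this forces $\bar H_N=N\bar H_1$.

**(b)** If $\theta\in J$, any $T$ of the answers $A_n^{[\theta]}$ determine the rest, given $W_J$ and the queries. This follows from equality in the last step of (5), with $U$ constant.

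Fix a nonempty proper subset $J$ of $[1:r]$, and condition on a value $\omega_J$ of $W_J$. By privacy, a tuple of at most $T$ queries that can occur for one demand can occur for all demands. So by (a), any $T$ answers are independent, for every demand and every possible query tuple.

Take a demand in $J$, a possible query tuple, and any $T+1$ databases. Let $p_n$ be the distribution of $A_n$. By (b), the probability of a possible tuple $(a_n)$ of these $T+1$ answers equals the product of any $T$ of the numbers $p_n(a_n)$. These numbers are therefore all equal.

Since $T\ge2$, any possible values of two answers can occur together. It follows that both answers are uniform, on sets of the same size. This property concerns only two queries, so it holds for every demand.

Consequently, for every possible query tuple, all $N$ answers are uniform on sets of a common size $s(\omega_J)$. This size is determined by $\omega_J$ and the query to Database 1. Fix that query, which can occur for every demand. For $J=[1:r]$ put $s(\omega_J)=1$.

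Let $J\ne\emptyset$ and $\theta\notin J$, and extend the fixed query to a possible tuple for $\theta$. By (a), given $\omega_J$, the answer vector is uniform on $s(\omega_J)^N$ values. By (b), given also $\omega_\theta$, it is uniform on $s(\omega_{J\cup\{\theta\}})^T$ values. The answers determine $\omega_\theta$, which has probability $1/M$. Hence
$$s(\omega_J)^N=M\,s(\omega_{J\cup\{\theta\}})^T.$$
With $\rho=T/N$, induction on $j=r-|J|$ gives
$$s(\omega_J)=M^{(1+\rho+\cdots+\rho^{j-1})/N},\qquad1\le j\le r-1.\tag{19}$$

All these numbers are integers. Let $k$ be the exponent of a prime in $M$. The case $j=1$ shows that $k/N$ is an integer. For $r\ge3$, the cases $j=r-1$ and $j=r-2$ show that $\rho^{r-2}k/N$ is an integer. The reduced denominator of $\rho$ is $N_0$, so $NN_0^{r-2}$ divides $k$. ∎

**Remark 4.** The proof uses no field structure, so it applies to independent uniform messages on any alphabet. In a uniformly decomposable scheme in the sense of [12], once all messages but one are fixed, each answer symbol is either constant or uniform on the answer alphabet $\mathcal Y$. The case $j=1$ of (19) then gives $\log M\ge N\log|\mathcal Y|$. Thus the bound $(N-T)\log|\mathcal Y|$ of [12] is never attained when $K\ge2$ and $2\le T<N$.

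## References

[1] B. Chor, O. Goldreich, E. Kushilevitz and M. Sudan, "Private information retrieval," *Proc. FOCS*, 1995.

[2] H. Sun and S. A. Jafar, "The capacity of private information retrieval," *IEEE Trans. Inf. Theory*, 2017.

[3] H. Sun and S. A. Jafar, "The capacity of robust private information retrieval with colluding databases," *IEEE Trans. Inf. Theory*, 2018.

[4] X. Yao, N. Liu and W. Kang, "The capacity of private information retrieval under arbitrary collusion patterns," arXiv:2001.03843.

[5] H. Sun and S. A. Jafar, "The capacity of private computation," arXiv:1710.11098.

[6] M. Mirmohseni and M. A. Maddah-Ali, "Private function retrieval," *Proc. IWCIT*, 2018.

[7] Z. Chen, Z. Wang and S. A. Jafar, "The asymptotic capacity of private search," arXiv:1801.05768.

[8] S. A. Obead, H.-Y. Lin, E. Rosnes and J. Kliewer, "On the capacity of private nonlinear computation for replicated databases," arXiv:2307.01772.

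[9] D. Karpuk, "Private computation of systematically encoded data with colluding servers," arXiv:1801.02194.

[10] C. Tian, H. Sun and J. Chen, "Capacity-achieving private information retrieval codes with optimal message size and upload cost," arXiv:1808.07536.

[11] Z. Zhang and J. Xu, "The optimal sub-packetization of linear capacity-achieving PIR schemes with colluding servers," *IEEE Trans. Inf. Theory*, 2019.

[12] G. S. Dornadula, M. Pant, G. R. Kurri and P. Krishnan, "On the optimal message size in PIR under arbitrary collusion patterns," arXiv:2601.18440.

[13] I. Duursma, X. Li and H.-P. Wang, "Multilinear algebra for distributed storage," *SIAM J. Appl. Algebra Geom.*, 2021.

[14] K. Bérczi, B. Gehér, A. Imolay, L. Lovász, B. Maga and T. Schwarcz, "Matroid products via submodular coupling," *Proc. STOC*, 2025.

[15] A. Montanari, "Estimating random variables from random sparse observations," *European Trans. Telecommunications*, 2008.

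[16] K. Banawan and S. Ulukus, "Multi-message private information retrieval: Capacity results and near-optimal schemes," *IEEE Trans. Inf. Theory*, 2018.

[17] M. Madiman and P. Tetali, "Information inequalities for joint distributions, with interpretations and applications," *IEEE Trans. Inf. Theory*, 2010.

[18] S. Hoory, N. Linial and A. Wigderson, "Expander graphs and their applications," *Bull. Amer. Math. Soc.*, 2006.
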